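# The symmetry of the $L^2$-Alexander torsion via a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dubois, Friedl and Lück that the $L^2$-Alexander torsion of a 3-manifold is symmetric. It covers arbitrary coefficient groups and includes the congruence between the exponent and the Thurston norm. We apply ordinary Poincaré duality to the part of the universal cover above a dual surface $S$. A count of simplices then shows that the exponent is $\chi(S)$.

## 1. Introduction

An *admissible triple* $(N,\phi,\gamma)$ consists of:

- a compact, connected, orientable, irreducible 3-manifold $N\neq S^1\times D^2$ with empty or toroidal boundary;
- a non-zero homomorphism $\phi\colon\pi=\pi_1(N)\to\mathbb Z$;
- a homomorphism $\gamma\colon\pi\to G$ through which $\phi$ factors.

Its $L^2$-Alexander torsion [5] is a function $\mathbb R_{>0}\to\mathbb R_{\ge0}$, defined up to factors $t^m$ with $m\in\mathbb Z$. The Thurston norm $x_N(\phi)$ is the minimum of $\chi_-(S)=\sum_i\max\{-\chi(S_i),0\}$ over properly embedded surfaces $S$ dual to $\phi$, where the $S_i$ are the components of $S$.

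**Theorem** (Dubois–Friedl–Lück [4]). *Let $(N,\phi,\gamma)$ be admissible, and let $\tau$ be any representative of its $L^2$-Alexander torsion. There is an integer $n\equiv x_N(\phi)\pmod 2$ such that*
$$\tau(t^{-1})=t^n\,\tau(t)\qquad\text{for all }t>0.$$

**Previous work.** The proof in [4] follows Milnor [12], Turaev [16] and Friedl–Kim–Kitayama [6]. It refines the torsion by Euler structures and tracks them through subdivisions, dual cell decompositions and boundary tori. This identifies the exponent with a value of Turaev's Chern class, whose parity is then quoted from [16]. Duality was later treated in other settings by Lück [11], for residually finite groups, and by Friedl–Lück [7], in a weak Whitehead group that does not record the exponent. I know of no proof of the full statement other than [4].

**What is new.** The contribution is the proof. A trace computation shows that a homology isomorphism over the ring
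$$P=\mathbb Z[\{g\in\pi:\phi(g)\ge0\}]$$
changes the torsion function only by a constant factor. Poincaré duality for a half of the universal cover is such an isomorphism, and it gives $\tau(t^{-1})=c\,t^{\chi(S)}\tau(t)$. Applying this identity twice removes $c$.

We therefore need duality only in homology, and the symmetry and the parity come from the same computation. The proof uses no Euler structures, Chern classes, dual cells or simple homotopy invariance, and it quotes no parity theorem. It uses no result of [4] or [5].

Halves of infinite cyclic covers were used for duality by Milnor [13]. Passing to a polynomial subring is a device of Bass–Heller–Swan [1], applied to chain complexes by Ranicki [14]. As in [4], we compare absolute and relative torsion through the boundary tori and use a norm-minimizing surface without discs.

## 2. Definitions and standard facts

Of the relation between $\phi$ and $\gamma$ we use only that $\ker\gamma\subset\ker\phi$. For $t>0$, let $x\mapsto x_t$ be the ring homomorphism $\mathbb Z\pi\to\mathbb CG$ given by
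$$g_t=t^{\phi(g)}\gamma(g).$$
We apply it to matrices entrywise. Matrices over $\mathbb CG$ act on rows of elements of $\ell^2(G)$. We write $\det$ for the Fuglede–Kadison determinant, and $\operatorname{tr}$ for the sum of the coefficients of $1\in G$ in the diagonal entries.

A *based complex* is a finitely generated free chain complex with a chosen basis. For a based $\mathbb Z\pi$-complex $C$ with boundary matrices $B_i$, put
$$\tau_C(t)=\prod_i\det\big((B_i)_t\big)^{(-1)^i}$$
if the Hilbert complex with matrices $(B_i)_t$ is weakly acyclic and of determinant class. Otherwise put $\tau_C(t)=0$. A based $P$-complex is regarded as the based $\mathbb Z\pi$-complex with the same matrices.

The $L^2$-Alexander torsion is represented by $\tau_N:=\tau_{C_*(\widetilde N)}$. Here $N$ is triangulated, and the basis consists of one lift of each simplex to the universal cover $\widetilde N$.

We use five general facts.

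**(T1)** Let $C'\subset C$ be a subcomplex spanned by part of the basis. If two of $\tau_{C'}(t)$, $\tau_C(t)$, $\tau_{C/C'}(t)$ are non-zero, then so is the third, and $\tau_C(t)=\tau_{C'}(t)\,\tau_{C/C'}(t)$ [10, Theorem 3.35].

**(T2)** Replacing a basis element $e$ of degree $i$ by $\pm ge$ multiplies $\tau_C(t)$ by $t^{(-1)^i\phi(g)}$. This follows from (T1) for the cone of the identity map, which is filtered by two-term complexes with diagonal matrices.

**(T3)** If $(C,d)$ has a chain contraction $s$, and $A$ is the matrix of $d+s\colon C_{\rm odd}\to C_{\rm even}$, then $\tau_C(t)=\det(A_t)^{-1}>0$ [10, Lemma 3.41].

**(T4)** Taking adjoints preserves determinants, determinant class and weak acyclicity. If $g\in G$ has infinite order and $\lambda>0$, then $\lambda g-1$ is injective with dense image and has positive determinant [10, Lemma 1.18 and §3.2].

**(T5)** For a smooth path $U_t$ of invertible matrices, $\frac{d}{dt}\log\det U_t=\operatorname{Re}\operatorname{tr}(\dot U_tU_t^{-1})$. See [8] and [2, Theorem 1.10], or the survey [3].

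We write $\alpha\approx\beta$ if two functions of $t$ satisfy $\alpha=c\beta$ for some constant $c>0$.

## 3. The lemma

**Lemma.**

(a) *If $C\to D$ is a homology isomorphism of based $\mathbb Z\pi$-complexes, then $\tau_D(t)\approx t^r\tau_C(t)$ for some $r\in\mathbb Z$.*

(b) *If $C\to D$ is a homology isomorphism of based $P$-complexes, then $\tau_D\approx\tau_C$.*

*Proof.* The mapping cone $E$ is bounded, free and acyclic, so it has a contraction $s$ over the given ring. Since $(d+s)^2=1+s^2$ is unipotent, the matrix $A$ of $d+s\colon E_{\rm odd}\to E_{\rm even}$ is invertible over that ring. By (T1) and (T3),
$$\tau_D(t)=\det(A_t)^{-1}\,\tau_C(t)$$
for every $t$, including those where the torsions vanish.

Let $A'$ be obtained from $A$ by the additive map $g\mapsto\phi(g)g$. Then $t\frac{d}{dt}A_t=(A')_t$, so (T5) gives
$$t\frac{d}{dt}\log\det A_t=\operatorname{tr}\big((A'A^{-1})_t\big).$$
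Only elements $g\in\ker\gamma$ contribute to this trace, and they satisfy $\phi(g)=0$. The trace is therefore an integer independent of $t$, which proves (a).

In case (b), $A'$ involves only elements with $\phi>0$, and $A^{-1}$ only elements with $\phi\ge0$. Hence $A'A^{-1}$ involves only elements with $\phi>0$, and the trace is zero. ∎

## 4. Proof of the theorem

### Step 0. Reductions

Multiplying $\tau$ by $ct^m$ changes the exponent $n$ by $-2m$. By Lemma (a), we may therefore choose the triangulation and the lifts as we please.

We may assume that $\phi$ is onto. Indeed, replacing $\phi$ by $k\phi$, with $k\geq1$, replaces $\tau_N(t)$ by $\tau_N(t^k)$, and $x_N(k\phi)=k\,x_N(\phi)$ by [15].

We may also assume that $\gamma(\pi_1T)$ is infinite for every boundary torus $T$, because otherwise $\tau_N$ vanishes identically. To see this, suppose that $\gamma(\pi_1T)$ is finite. Then $\widehat N=\widetilde N/\ker\gamma$ has a compact boundary component. Since $\widehat N$ is connected and non-compact, $H_3(\widehat N,\partial\widehat N)=0$, so this component is non-zero in $H_2(\widehat N)$.

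Now $N$ has boundary, so it deformation retracts to a finite 2-complex $X$. The corresponding cover $\widehat X$ carries a non-zero 2-cycle. The injection $\mathbb Z[\pi/\ker\gamma]\to\mathbb CG$, $g\mapsto g_t$, takes it to a non-zero cycle in the top degree of the Hilbert complex of $X$. Thus $\tau_X(t)=0$ for all $t$, and $\tau_N=0$ by Lemma (a).

### Step 1. The surface and the half-space

Choose $S$ dual to $\phi$ with $\chi_-(S)=x_N(\phi)$ and with as few boundary circles as possible. These circles are essential in $\partial N$, since an innermost inessential one could be capped off without increasing $\chi_-$. As $N$ is irreducible and not a solid torus, $\partial N$ is incompressible, so $S$ has no disc components. Sphere components bound balls and can be deleted. Hence
$$\chi(S)=-x_N(\phi).\tag{1}$$

Write each boundary torus as $T=Y\times S^1$, where $Y$ is a circle and $S\cap T=F\times S^1$ for a finite, possibly empty, set $F$. We can arrange that $Y=Y\times\{1\}$ has infinite order under $\gamma$. Indeed, if $b$ and $a$ are the classes of the two factors, then $\gamma(b)$ and $\gamma(ab)$ generate an infinite abelian group, so one of $b$ and $ab$ will serve.

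Give $Y$ a cell structure with $F$ among its vertices, give $S^1$ a single vertex $1$, and let $T'$ denote $T$ with the product cell structure. Triangulate $N$ so that $S$ is a subcomplex and each $T$ subdivides $T'$.

Collapsing onto the interval factor of a bicollar of $S$ gives a map $N\to\mathbb R/\mathbb Z$ that represents $\phi$, with $S$ the preimage of $0$. Lift it to $h\colon\widetilde N\to\mathbb R$, so that $h(gx)=h(x)+\phi(g)$. Put
$$W=\{h\ge0\}\subset\widetilde N.$$
This is a subcomplex and an oriented 3-manifold, with interior $\{h>0\}\setminus\partial\widetilde N$. Also $gW\subset W$ whenever $\phi(g)\ge0$.

Each open cell $\sigma$ lies in $S$ or misses $S$, and $\phi$ is onto. We can therefore choose a lift $\tilde\sigma$ on which $0\le h<1$. We use such lifts from now on, for $N$, for $(N,\partial N)$, and for the preimages in $\widetilde N$ of $T$, $T'$ and $Y$.

A translate $g\tilde\sigma$ lies in $W$ exactly when $\phi(g)\ge0$. So the lifted simplices form a $P$-basis of $C_*(W)$, and
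$$\tau_{C_*(W)}=\tau_N.$$

### Step 2. Duality on the half-space

Let $D_i=C_c^{3-i}(W,\partial W)$ be the group of finitely supported simplicial cochains on $W$ that vanish on $\partial W$. It is spanned by the indicator cochains $\rho^*$ of the open simplices $\rho$ in the interior of $W$. The action $g\rho^*=(g\rho)^*$ makes $D$ a $P$-subcomplex of $C_c^{3-*}(\widetilde N,\partial\widetilde N)$.

Choose $u\in\pi$ with $\phi(u)=1$, and let $\sigma\not\subset\partial N$ be an open simplex. If $\sigma\not\subset S$, then $g\tilde\sigma$ lies in the interior of $W$ exactly when $\phi(g)\ge0$. If $\sigma\subset S$, the condition is $\phi(g)\ge1$. So $D$ has the $P$-basis
$$\tilde\sigma^*\quad(\sigma\not\subset S),\qquad\qquad u\tilde\sigma^*\quad(\sigma\subset S),$$
where $\sigma$ runs over the simplices not in $\partial N$.

We compute $\tau_D$ for this basis. Let $B_j$ be the boundary matrices of $C_*(\widetilde N,\partial\widetilde N)$. In the basis consisting of all the $\tilde\sigma^*$, the $i$-th differential of $C_c^{3-*}(\widetilde N,\partial\widetilde N)$ has matrix $B_{4-i}^*$. Here the star transposes the matrix and inverts group elements. Since $(B^*)_t=(B_{1/t})^*$ and $4-i\equiv i\pmod 2$, (T4) shows that the torsion in this basis is $\tau_{N,\partial N}(t^{-1})$.

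To obtain the basis of $D$, we multiply one basis element by $u$ for each simplex $\sigma$ of $S$ not in $\partial S$. That element has degree $3-\dim\sigma$, and
$$\sum_{\sigma\subset S,\ \sigma\not\subset\partial S}(-1)^{3-\dim\sigma}=-\chi(S)+\chi(\partial S)=-\chi(S).$$
So (T2) gives $\tau_D(t)=t^{-\chi(S)}\tau_{N,\partial N}(t^{-1})$.

Now order the vertices of $N$, and let $z$ be the locally finite sum of the oriented 3-simplices of $\widetilde N$. Both $z$ and the induced vertex orderings of the simplices of $\widetilde N$ are $\pi$-invariant. Hence the simplicial cap product $\alpha\mapsto z\frown\alpha$ is $\pi$-equivariant.

For $\alpha\in D$, only simplices of $W$ contribute to $z\frown\alpha$. With the usual signs, we thus obtain a $P$-linear chain map
$$D\longrightarrow C_*(W),$$
namely the cap product with the fundamental cycle of $W$. It is a homology isomorphism by Poincaré duality, $H_c^{3-i}(W,\partial W)\cong H_i(W)$. (This is [9, Theorem 3.35] for the interior of $W$.) Lemma (b) gives
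$$\tau_N(t)\approx t^{-\chi(S)}\,\tau_{N,\partial N}(t^{-1}).\tag{2}$$

### Step 3. The boundary contributes a constant

Let $T=Y\times S^1$ be a boundary torus. The chain complex of the preimage of $Y$ is homotopy equivalent to $\mathbb Z\pi\xrightarrow{\,b-1\,}\mathbb Z\pi$, where $\gamma(b)$ has infinite order. By (T4) and Lemma (a), $\tau_Y(t)>0$ for all $t$.

The cells of $T'$ outside $Y$ are the products $\sigma\times(S^1\setminus\{1\})$, where $\sigma$ is a cell of $Y$. Lift each of them starting from $\tilde\sigma$. This lift satisfies $0\le h<1$, because $\sigma\times S^1$ lies in $S$ or misses $S$. With these lifts, the based complex of $(T',Y)$ is that of $Y$ shifted by one degree. So (T1) gives
$$\tau_{T'}=\tau_Y\cdot\tau_Y^{-1}=1.$$

On the part of the preimage of $T$ that lies in $W$, subdivision is a $P$-linear homology isomorphism from cellular to simplicial chains. Hence $\tau_T\approx\tau_{T'}=1$ by Lemma (b). Applying (T1) to the boundary tori gives
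$$\tau_N\approx\tau_{N,\partial N}.\tag{3}$$

### Step 4. Conclusion

By (2) and (3), there is a constant $c>0$ such that
$$\tau_N(t^{-1})=c\,t^{\chi(S)}\,\tau_N(t)\qquad\text{for all }t>0.$$
Applying this at $t$ and at $t^{-1}$ gives $\tau_N=c^2\tau_N$. So either $c=1$ or $\tau_N$ is identically zero. In both cases, (1) yields
$$\tau_N(t^{-1})=t^{-x_N(\phi)}\,\tau_N(t)\qquad\text{for all }t>0.$$
By Step 0, this proves the theorem. ∎

**Remark (real classes).** The variant in [4] for a non-zero $\phi\colon\pi\to\mathbb R$ asserts the symmetry with some real exponent. In that setting Lemma (a) holds with $r\in\mathbb R$, by the same proof, and the vanishing argument in Step 0 is unchanged. Run Steps 2 and 3 over $\mathbb Z\pi$, with $W=\widetilde N$, no surface, arbitrary lifts, and Lemma (a) in place of Lemma (b). This gives $\tau_N(t^{-1})=c\,t^r\tau_N(t)$ for some $r\in\mathbb R$, and Step 4 again removes $c$.
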